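\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thm0}{Theorem}
\newtheorem{question0}[thm0]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathrm{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Rigid dualizing complexes]{\bf Rigid dualizing complexes under finite homomorphisms}
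\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian algebra with a rigid dualizing complex, and suppose that $A$ is countably generated or of type $\FP$ as a bimodule. We prove that every factor algebra of $A$, and more generally every algebra finite over $A$ on both sides, has a rigid dualizing complex and a rigid trace. Conversely, a Noetherian algebra which is finite over $A$ on one side and has a rigid dualizing complex is finite over $A$ on the other side.
\end{abstract}

\maketitle

\section*{Introduction}

Dualizing complexes over noncommutative algebras were introduced by Yekutieli \cite{ye1}. They are far from unique, and Van den Bergh \cite{vdb} singled out the \emph{rigid} ones, which are unique up to isomorphism whenever they exist. For a commutative algebra $A$ of finite type over a field, the rigid dualizing complex $R_A$ is the one given by Grothendieck duality. If $A\to B$ is a finite homomorphism of such algebras, then
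$$R_B\cong \RHom_A(B,R_A),$$
and evaluation at $1$ is the trace $R_B\to R_A$.

For noncommutative algebras this formula no longer defines a complex of $B$-bimodules. There are two candidates, $\RHom_A(B,R_A)$ and $\RHom_{A^\op}(B,R_A)$, and $B$ acts on only one side of each. Yekutieli and Zhang \cite{yz1} defined rigid traces in this setting and showed that there is at most one. Their existence theorems use local cohomology. They apply to connected graded algebras, and to finite centralizing homomorphisms out of algebras with a suitable Noetherian filtration \cite{yz1,yz3}.

Many algebras have a rigid dualizing complex for a different reason. For instance, Brown and Zhang \cite{bz} found one for every Noetherian Artin-Schelter (AS) Gorenstein Hopf algebra with bijective antipode. This covers the group algebra of any polycyclic group. Such an algebra usually has exponential growth, and then it has no filtration with Noetherian connected associated graded algebra \cite{sz}. The filtered method therefore says nothing about its factor algebras in general. The following existence problem was left open in \cite{yz1}.

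\begin{question0}\label{Q1}
Let $A$ be a Noetherian algebra with a rigid dualizing complex, and let $A\to B$ be a finite homomorphism. Does $B$ have a rigid dualizing complex, and does the rigid trace exist?
\end{question0}

Here \emph{finite} means that $B$ is finitely generated as a left and as a right $A$-module. To our knowledge, the answer was not known even when $A$ is twisted Calabi-Yau and $B$ is a factor algebra of $A$. Our main result answers the question for all affine algebras, all twisted Calabi-Yau algebras, all Hopf algebras, and all algebras with Noetherian enveloping algebra.

\begin{thm0}\label{T2}(Proposition \ref{prop count} and Theorem \ref{thm main})
Let $A$ be a Noetherian algebra with a rigid dualizing complex $R_A$. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(i)] $A$ is countably generated as an algebra.
\item[(ii)] $A$ has a resolution by finitely generated projective $A^e$-modules.
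\end{enumerate}
Then for every finite homomorphism $A\to B$, the algebra $B$ has a rigid dualizing complex $R_B$, and the rigid trace $R_B\to R_A$ exists. If $R_A$ is Auslander, then so is $R_B$.
\end{thm0}

The homomorphism need not be centralizing. Conditions (i) and (ii) are used only to show that a certain Hochschild cohomology functor commutes with filtered colimits. Algebras with this property are called finitary in Section 2.2. We do not know whether every Noetherian algebra with a rigid dualizing complex is finitary, so Question \ref{Q1} remains open for algebras of uncountable dimension which do not satisfy (ii).

Finiteness on both sides is exactly the right hypothesis.

\begin{thm0}\label{T3}(Theorem \ref{thm converse})
Let $A$ be as in Theorem \ref{T2}. Let $A\to B$ be a homomorphism such that $B$ is Noetherian and finitely generated as a left $A$-module. Then $B$ has a rigid dualizing complex if and only if $B$ is finitely generated as a right $A$-module.
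\end{thm0}

For division rings, the comparison of the two sides is Artin's problem. Following Lauritzen and Thomsen \cite{lt}, call a division ring \emph{index-symmetric} if its left and right dimensions over a division subring agree as soon as one of them is finite. They recently proved that twisted Calabi-Yau division algebras are index-symmetric, and deduced this for the quotient division rings of Noetherian AS-regular Hopf domains. Theorem \ref{T2} allows us to treat all prime factors.

\begin{thm0}\label{T4}(Corollaries \ref{cor index} and \ref{cor simple})
Let $A$ be as in Theorem \ref{T2} and let $P$ be a prime ideal of $A$. Then the Goldie quotient ring of $A/P$ is a matrix ring over an index-symmetric division ring. If $P$ is maximal, then $A/P$ has finite injective dimension on both sides.
\end{thm0}

The proofs use the pairing $\Theta_A(M,N)=\RHom_{A^e}(A,N\ot M)$ between right and left $A$-modules. We show that $R_A$ is a two-sided unit for this pairing, also on modules which are not finitely generated. One of the two candidates for $R_B$ is then a right unit for $\Theta_B$ and the other is a left unit, so pairing them shows that they agree. The device of computing one bimodule Ext group from two sides appears in \cite{wyz} for bi-Galois objects and in \cite[Lemma 4.2]{lt} for division algebras. The missing action of $B$ is supplied by a lifting argument of Keller \cite{ke}. Section 3 contains examples from Hopf algebras and from idealizers.

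\section{Preliminaries}

All algebras are over a fixed field $\kk$, and $\ot$ stands for $\ot_\kk$. Noetherian means left and right Noetherian. We put $A^e=A\ot A^\op$. The derived category of $A$-$C$-bimodules is written $\D(A,C)$, and $\D^b(A,C)$ is its bounded part. We abbreviate $\D(A,\kk)$, $\D(\kk,A)$ and $\D(A,A)$ to $\D(A)$, $\D(A^\op)$ and $\D(A^e)$. Restriction functors are omitted from the notation.

Since $\kk$ is a field, a K-injective or K-projective complex of bimodules remains so when one of the actions is forgotten. Hence the derived functors below are compatible with forgetting an action that they do not use. We also recall that an element with a one-sided inverse in a left or right Noetherian ring is invertible.

\subsection{The Hochschild pairing}
For $M\in\D(C',A)$ and $N\in\D(A,C)$, define
$$\Theta_A(M,N)=\RHom_{A^e}(A,N\ot M)\in\D(C',C).$$
Here $A^e$ acts through the left action on $N$ and the right action on $M$. We call the two remaining actions the \emph{inner} actions. A functorial model for $\Theta_A(M,N)$ is the Hochschild cochain complex $\Hom_{A^e}(\BB_A,N\ot M)$, where $\BB_A$ is the bar resolution.

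If $A\to B$ is a homomorphism, $M\in\D(C',B)$ and $N\in\D(B,C)$, then restriction of cochains gives
$$\res:\Theta_B(M,N)\longrightarrow\Theta_A(M,N).$$
Tensoring the values of a cochain with an element of a K-projective complex of bimodules $L$ or $L'$ gives morphisms
\begin{align*}
m&:\Theta_A(M,N)\lot_C L\longrightarrow\Theta_A(M,N\lot_C L),\\
m&:L'\lot_{C'}\Theta_A(M,N)\longrightarrow\Theta_A(L'\lot_{C'}M,N).
\end{align*}
It is clear on cochains that these are natural in all variables, that they are transitive for iterated tensor products, and that they commute with $\res$.

\subsection{Rigid dualizing complexes}

\begin{defn}\cite{ye1,vdb}
Let $A$ be a Noetherian algebra. A complex $R\in\D^b(A^e)$ is a \emph{dualizing complex} if
\begin{enumerate}
\item[(i)] $R$ has finite injective dimension over $A$ and over $A^\op$;
\item[(ii)] the cohomology of $R$ is finitely generated over $A$ and over $A^\op$;
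\item[(iii)] the homothety morphisms $A\to\RHom_A(R,R)$ and $A\to\RHom_{A^\op}(R,R)$ are isomorphisms.
\end{enumerate}
It is \emph{rigid} if it is equipped with an isomorphism $\rho:R\to\Theta_A(R,R)$ in $\D(A^e)$.
\end{defn}

We use the following form of duality, and its right-hand version \cite[Proposition 1.3]{yz1}. If $N\in\D^b(A,C)$ has finitely generated cohomology over $A$, then $\RHom_A(N,R)$ is bounded with finitely generated cohomology over $A^\op$, and the biduality morphism
$$N\longrightarrow\RHom_{A^\op}(\RHom_A(N,R),R)$$
is an isomorphism in $\D(A,C)$.

A dualizing complex $R$ is \emph{Auslander} if $\Ext^j_{A^\op}(L,R)=0$ whenever $j<i$ and $L$ is a submodule of $\Ext^i_A(N,R)$ for a finitely generated left module $N$, and if the same holds with the sides exchanged.

\begin{defn}\cite[Section 3]{yz1}
Let $A\to B$ be a finite homomorphism of Noetherian algebras with rigid dualizing complexes $(R_A,\rho_A)$ and $(R_B,\rho_B)$. A morphism $t:R_B\to R_A$ in $\D(A^e)$ is a \emph{rigid trace} if
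\begin{enumerate}
\item[(i)] the adjoint morphisms $R_B\to\RHom_A(B,R_A)$ in $\D(B,A)$ and $R_B\to\RHom_{A^\op}(B,R_A)$ in $\D(A,B)$ are isomorphisms;
\item[(ii)] $\Theta_A(t,t)\circ\res\circ\rho_B=\rho_A\circ t$.
\end{enumerate}
\end{defn}

By \cite[Theorem 3.2]{yz1}, there is at most one such morphism.

\section{Finite homomorphisms}

\subsection{Homological preparations}
We collect three lemmas. The first one also has a version with the sides exchanged, which we use without comment.

\begin{lem}\label{lem basic}
Let $A$ be a Noetherian algebra.
\begin{enumerate}
\item[(i)] Let $M\in\D^b(C',A)$ and $N\in\D^b(A^e)$, and let $L\in\D^b(C,A)$ have finitely generated cohomology over $A^\op$. Then in $\D(C',C)$,
$$\Theta_A(M,\RHom_{A^\op}(L,N))\cong\RHom_{A^\op}(L,\Theta_A(M,N)).$$
\item[(ii)] Let $A\to B$ be a homomorphism such that $B$ is finitely generated as a left $A$-module. Let $M\in\D^b(C',B)$ and $N\in\D^b(A,C)$, and let $\varepsilon:\RHom_A(B,N)\to N$ be evaluation at $1$. Then
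$$\Theta_A(M,\varepsilon)\circ\res:\Theta_B(M,\RHom_A(B,N))\longrightarrow\Theta_A(M,N)$$
is an isomorphism in $\D(C',C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Over $A^\op$, the complex $L$ has a bounded above resolution by finitely generated free modules. Hence the natural morphism $\RHom_{A^\op}(L,N)\ot M\to\RHom_{A^\op}(L,N\ot M)$ is an isomorphism. Apply $\RHom_{A^e}(A,-)$ and interchange the two $\RHom$ functors.

(ii) We may forget $C$ and $C'$. As in (i), we have $\RHom_A(B,N)\ot M\cong\RHom_A(B,N\ot M)$, compatibly with evaluation at $1$. Let $J$ be a K-injective resolution of $N\ot M$ over $A\ot B^\op$. The morphism in question becomes
\begin{align*}
\Hom_{B^e}(\BB_B,\Hom_A(B,J))&=\Hom_{A\ot B^\op}(\BB_B,J)\\
&\longrightarrow\Hom_{A\ot B^\op}(\BB_A\ot_AB,J)=\Hom_{A^e}(\BB_A,J).
\end{align*}
It is a quasi-isomorphism, because $\BB_A\ot_AB\to\BB_B$ is a morphism between two resolutions of $B$.
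\end{proof}

The next lemma is a relative form of Keller's lifting theorem \cite{ke}, in the case that we need.

\begin{lem}\label{lem lift}
Let $X\in\D(B,A)$ satisfy $\Hom_{\D(B)}(X,X[i])=0$ for $i\neq0$. Put $E=\End_{\D(B)}(X)^\op$, and let $g:A\to E$ be given by the right action. Then there is $Z\in\D(B,E)$ whose restriction along $g$ is isomorphic to $X$ in $\D(B,A)$, and for which the homothety $E\to\RHom_B(Z,Z)$ is an isomorphism.
\end{lem}

\begin{proof}
Take $X$ to be a K-injective complex of bimodules, and let $\mathcal E$ be the dg algebra $\tau_{\leq0}\Hom_B(X,X)^\op$. Then $X$ is a dg $B$-$\mathcal E$-bimodule, and $g$ factors as $A\to\mathcal E\to H^0(\mathcal E)=E$. The second arrow is a quasi-isomorphism, so restriction $\D(B,E)\to\D(B,\mathcal E)$ is an equivalence. Let $Z$ be an object whose restriction is isomorphic to $X$. Under the resulting identification of $\End_{\D(B)}(Z)^\op$ with $E$, the homothety is the identity.
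\end{proof}

The last lemma is a linear version of an observation of Gray \cite{gr} on towers of countable groups. Countable includes finite.

\begin{lem}\label{lem tower}
Let $V_0\leftarrow V_1\leftarrow\cdots$ be vector spaces of countable dimension, and assume that $\varprojlim V_j$ and $\varprojlim^1V_j$ have countable dimension. Then the tower satisfies the Mittag-Leffler condition, and $\varprojlim V_j\to V_s$ is injective for all large $s$.
\end{lem}

\begin{proof}
The limit of a tower of surjections is isomorphic to the product of its first term and its successive kernels. An infinite product of nonzero vector spaces has uncountable dimension. So if such a limit has countable dimension, almost all the surjections are bijective.

Fix $s$, and let $W_j$ be the image of $V_j$ in $V_s$ for $j\geq s$. There is a surjection $\varprojlim^1V_j\to\varprojlim^1W_j$ and an exact sequence
$$V_s\longrightarrow\varprojlim V_s/W_j\longrightarrow{\varprojlim}^1W_j.$$
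Thus $\varprojlim V_s/W_j$ has countable dimension, and the $W_j$ stabilize. The stable images form a tower of surjections with limit $\varprojlim V_j$, and the first paragraph gives the last assertion.
\end{proof}

\subsection{Finitary algebras}

\begin{defn}
An algebra $A$ is \emph{finitary} if for every $i$ the functor
$$(M,N)\longmapsto H^i\Theta_A(M,N)=\Ext^i_{A^e}(A,N\ot M),$$
on pairs consisting of a right module $M$ and a left module $N$, commutes with filtered colimits.
\end{defn}

We say that $A$ is \emph{of type $\FP$} if it has a resolution by finitely generated projective $A^e$-modules.

\begin{prop}\label{prop count}
An algebra $A$ is finitary in each of the following cases.
\begin{enumerate}
\item[(i)] $A$ is Noetherian, countably generated, and has a rigid dualizing complex.
\item[(ii)] $A$ is of type $\FP$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (ii) is clear. In case (i), represent the rigid dualizing complex by a bounded complex $R$ of bimodules. Since $A^e$ has countable dimension, $A$ has a free $A^e$-resolution $P$ with a countable basis. Write $P$ as the union of subcomplexes $0=P_0\subseteq P_1\subseteq\cdots$, each spanned by finitely many basis elements. Put
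\begin{gather*}
\Theta(M,N)=\Hom_{A^e}(P,N\ot M),\qquad \Theta_j(M,N)=\Hom_{A^e}(P_j,N\ot M),\\
\Phi_j(M,N)=\Hom_{A^e}(P/P_j,N\ot M).
\end{gather*}
These functors preserve quasi-isomorphisms, $\Theta=\Phi_0$ computes $\Theta_A$, and there are exact sequences $0\to\Phi_j\to\Theta\to\Theta_j\to0$. Moreover $\Theta$ is the limit of the tower of surjections $\Theta_j$, which gives the Milnor sequences
\begin{equation}\label{eq milnor}
0\longrightarrow{\varprojlim}^1H^{i-1}\Theta_j\longrightarrow H^i\Theta\longrightarrow\varprojlim H^i\Theta_j\longrightarrow0.
\end{equation}

We first consider the pair $(R,R)$. The spaces $H^i\Theta_j(R,R)$ have countable dimension, and so do the spaces $H^i\Theta(R,R)\cong H^i(R)$. By \eqref{eq milnor}, Lemma \ref{lem tower} applies to the tower $H^i\Theta_j(R,R)$ for every $i$. In particular the $\varprojlim^1$ terms vanish. Call a tower \emph{pro-zero} if for each $j$ the transition map from some $j'\geq j$ to $j$ is zero. By the lemma, the kernels and the cokernels of $H^i\Theta(R,R)\to H^i\Theta_j(R,R)$ form pro-zero towers. By the long exact sequence, the tower $H^i\Phi_j(R,R)$ is pro-zero for every $i$.

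With the inner actions, the $\Phi_j(R,R)$ are complexes of $A$-bimodules, and they vanish below a degree $a$ independent of $j$. In a derived category, a composite of $n-a+1$ morphisms between complexes with cohomology in $[a,n]$ is zero if each of them is zero on cohomology. Therefore, for every $n$, the tower $\tau_{\leq n}\Phi_j(R,R)$ is pro-zero in $\D(A^e)$.

Next let $M$ and $N$ be finitely generated modules. Choose bounded above resolutions $F$ of $\RHom_A(N,R)$ and $F'$ of $\RHom_{A^\op}(M,R)$ by finitely generated free modules. By biduality, $N\ot M$ is quasi-isomorphic to
$$\Hom_{A^\op}(F,R)\ot\Hom_A(F',R)=\Hom_{A^e}(F'\ot F,R\ot R),$$
where the last $\Hom$ is taken for the inner actions. Since $R$ has finite injective dimension on both sides, $F'\ot F$ has no cohomology above a degree $b$ independent of $M$ and $N$. Hence, compatibly with the transition maps,
\begin{align*}
H^i\Phi_j(M,N)&\cong\Hom_{\D(A^e)}\big((F'\ot F)[-i],\Phi_j(R,R)\big)\\
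&\cong\Hom_{\D(A^e)}\big((F'\ot F)[-i],\tau_{\leq b+i}\Phi_j(R,R)\big).
\end{align*}
So the tower $H^i\Phi_j(M,N)$ is pro-zero, with indices that do not depend on $M$ and $N$. Fix $i$. The long exact sequence now gives an index $j_0$, and for each $j$ an index $j'\geq j$, such that for all finitely generated $M$ and $N$:
\begin{enumerate}
\item[(a)] $H^i\Theta(M,N)\to H^i\Theta_j(M,N)$ is injective if $j\geq j_0$;
\item[(b)] $H^i\Theta(M,N)$ and $H^i\Theta_{j'}(M,N)$ have the same image in $H^i\Theta_j(M,N)$.
\end{enumerate}

Finally let $M$ and $N$ be arbitrary modules, and let $G^i$ be the colimit of $H^i\Theta(M_0,N_0)$ over their finitely generated submodules $M_0$ and $N_0$. Each $\Theta_j$ commutes with filtered colimits, so (a) and (b) hold with $G^i$ in place of $H^i\Theta(M,N)$. Thus the tower $H^i\Theta_j(M,N)$ satisfies the Mittag-Leffler condition and has limit $G^i$. By \eqref{eq milnor}, the natural map $G^i\to H^i\Theta(M,N)$ is bijective. As finitely generated $A$-modules are finitely presented, $H^i\Theta$ commutes with all filtered colimits.
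\end{proof}

\begin{lem}\label{lem inherit}
Let $A$ be a finitary Noetherian algebra, and let $A\to B$ be a homomorphism such that $B$ is finitely generated as a left $A$-module. Then $B$ is finitary.
\end{lem}

\begin{proof}
For a filtered system $(M_\alpha,N_\alpha)$ of pairs of $B$-modules, consider
$$c^i:\varinjlim H^i\Theta_B(M_\alpha,N_\alpha)\longrightarrow H^i\Theta_B(\varinjlim M_\alpha,\varinjlim N_\alpha).$$
Embed the $N_\alpha$ functorially in injective $A$-modules $J_\alpha$. This embeds the system $N_\alpha$ in the system of $B$-modules $I_\alpha=\Hom_A(B,J_\alpha)$. Since $A$ is Noetherian, $J=\varinjlim J_\alpha$ is injective and $\varinjlim I_\alpha=\Hom_A(B,J)$. By Lemma \ref{lem basic}(ii), every $c^i$ is bijective for the system $(M_\alpha,I_\alpha)$.

We argue by induction on $i$, the case $i<0$ being trivial. Suppose that $c^{i-1}$ is bijective for all systems. The long exact sequences of $N_\alpha\to I_\alpha\to I_\alpha/N_\alpha$ and the four lemma show that $c^i$ is injective for all systems. In particular it is injective for $(M_\alpha,I_\alpha/N_\alpha)$, and the other four lemma shows that it is surjective for $(M_\alpha,N_\alpha)$.
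\end{proof}

We now show that a rigid dualizing complex is a unit for the Hochschild pairing.

\begin{prop}\label{prop unit}
Let $A$ be a finitary Noetherian algebra with a rigid dualizing complex $(R,\rho)$. There are natural isomorphisms
$$\lambda_N:N\longrightarrow\Theta_A(R,N),\qquad\mu_M:M\longrightarrow\Theta_A(M,R)$$
for $N\in\D^b(A,C)$ and $M\in\D^b(C',A)$, where $C$ and $C'$ are arbitrary algebras. They are compatible with restriction in $C$ and $C'$, and they can be chosen so that
\begin{enumerate}
\item[(i)] $\mu_R=\rho$;
\item[(ii)] for a homomorphism $A\to B$ and $M\in\D^b(C',B)$, the morphism $\mu_M$ is the composite
$$M\cong M\lot_BB\xrightarrow{1\ot\mu_B}M\lot_B\Theta_A(B,R)\xrightarrow{\ m\ }\Theta_A(M,R).$$
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $N\in\D^b(A,C)$ has finitely generated cohomology over $A$. Biduality, Lemma \ref{lem basic}(i) and rigidity give
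\begin{equation}\label{eq fg}
\Theta_A(R,N)\cong\RHom_{A^\op}(\RHom_A(N,R),\Theta_A(R,R))\cong N.
\end{equation}
In particular there is an isomorphism $u:A\to\Theta_A(R,A)$ in $\D(A^e)$. For arbitrary $N$, define $\lambda_N$ as
$$N\cong A\lot_AN\xrightarrow{u\ot1}\Theta_A(R,A)\lot_AN\xrightarrow{\ m\ }\Theta_A(R,N).$$
This is a morphism of triangulated functors, and $\lambda_A$ is an isomorphism. By \eqref{eq fg}, the functor $H^i\Theta_A(R,-)$ vanishes on finitely generated modules for $i\neq0$, so $H^0\Theta_A(R,-)$ is exact on them. A finite presentation now shows that $\lambda_N$ is an isomorphism for every finitely generated module $N$. Since $A$ is finitary, the same holds for every module, and then for every bounded complex by truncation.

In the same way we obtain an isomorphism $u':A\to\Theta_A(A,R)$ in $\D(A^e)$ and isomorphisms $\mu_M=m\circ(1\ot u')$. Property (ii) is the transitivity of $m$. For (i), note that
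$$\End_{\D(A^e)}(R)\cong\Hom_{\D(A^e)}(A,\RHom_A(R,R))$$
is the centre of $A$, acting by right multiplication. So $\mu_R^{-1}\rho$ is right multiplication by a central unit $z$. Composing $u'$ with multiplication by $z$ gives $\mu_R=\rho$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm main}
Let $A$ be a finitary Noetherian algebra with a rigid dualizing complex $(R,\rho)$, and let $f:A\to B$ be a finite homomorphism. Then $B$ is a finitary Noetherian algebra, it has a rigid dualizing complex $(R_B,\rho_B)$, and there is a rigid trace $t:R_B\to R$. If $R$ is Auslander, then so is $R_B$.
\end{thm}

\begin{proof}
Clearly $B$ is Noetherian, and it is finitary by Lemma \ref{lem inherit}. Put
$$X=\RHom_A(B,R)\in\D^b(B,A),\qquad Y=\RHom_{A^\op}(B,R)\in\D^b(A,B).$$

\emph{Step 1. Comparison of $X$ and $Y$.}
Let $M\in\D^b(C',B)$ and $N\in\D^b(B,C)$. By Lemma \ref{lem basic}(ii) and Proposition \ref{prop unit},
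\begin{align}
\Theta_B(M,X)&\cong\Theta_A(M,R)\cong M\quad\text{in }\D(C',A),\label{eq X}\\
\Theta_B(Y,N)&\cong\Theta_A(R,N)\cong N\quad\text{in }\D(A,C).\label{eq Y}
\end{align}
Taking $M=Y$ and $N=X$, we get $X\cong\Theta_B(Y,X)\cong Y$ in $\D(A^e)$. By adjunction and biduality,
$$\RHom_B(X,X)\cong\RHom_A(X,R)\cong\RHom_A(Y,R)\cong B$$
in $\D(\kk)$. Hence Lemma \ref{lem lift} applies to $X$. Let $E$, $g$ and $Z\in\D^b(B,E)$ be as in that lemma. Fix an isomorphism $Z\cong X$ in $\D(B,A)$, and let $t:Z\to R$ be its composite with evaluation at $1$. This is a morphism in $\D(A^e)$, and \eqref{eq X} says that
$$\alpha_M=\mu_M^{-1}\circ\The_A(M,t)\circ\res:\Theta_B(M,Z)\longrightarrow M$$
is an isomorphism in $\D(C',A)$.

\emph{Step 2. A homomorphism $E\to B$.}
The object $\Theta_B(B,Z)\in\D(B,E)$ has cohomology only in degree zero, and $\alpha_B$ identifies this cohomology with $B$ as a $B$-$A$-bimodule. The right action of $E$ is left $B$-linear, so it is given by an algebra homomorphism $\phi:E\to B$, and $\phi g=f$. Let a subscript $\phi$ denote restriction along $\phi$. We have obtained an isomorphism $v:B_\phi\to\Theta_B(B,Z)$ in $\D(B,E)$ which restricts to $\alpha_B^{-1}$.

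For $M\in\D^b(C',B)$, define a morphism in $\D(C',E)$ by
$$\nu_M:M_\phi\cong M\lot_BB_\phi\xrightarrow{1\ot v}M\lot_B\Theta_B(B,Z)\xrightarrow{\ m\ }\Theta_B(M,Z).$$
By the choice of $v$, we have $\Theta_A(B,t)\circ\res\circ v=\mu_B$. Since $m$ is natural and commutes with $\res$, Proposition \ref{prop unit}(ii) gives
\begin{equation}\label{eq nu}
\Theta_A(M,t)\circ\res\circ\nu_M=m\circ(1\ot\mu_B)=\mu_M\quad\text{in }\D(C',A).
\end{equation}
That is, $\alpha_M\nu_M=\id$. In particular $\nu_M$ is an isomorphism.

\emph{Step 3. The homomorphism $\phi$ is bijective.}
Combining $\nu_Y$ with \eqref{eq Y}, we obtain
\begin{equation}\label{eq ZY}
Y_\phi\cong\Theta_B(Y,Z)\cong Z\quad\text{in }\D(A,E).
\end{equation}
Therefore we have isomorphisms in $\D(E)$,
$$E\cong\RHom_B(Z,X)\cong\RHom_A(Z,R)\cong\RHom_A(Y_\phi,R)\cong{}_\phi B.$$
So there is $b\in B$ such that the map $E\to B$, $e\mapsto\phi(e)b$, is bijective. The element $b$ has a left inverse, hence is invertible. It follows that $\phi$ is bijective.

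From now on we identify $E$ with $B$ through $\phi$, so that $g=f$, and we write $R_B$ for $Z\in\D^b(B^e)$. By construction and by \eqref{eq ZY},
\begin{equation}\label{eq two}
R_B\cong X\ \text{ in }\D(B,A),\qquad R_B\cong Y\ \text{ in }\D(A,B).
\end{equation}

\emph{Step 4. The complex $R_B$ is dualizing.}
By adjunction, $X$ has finite injective dimension over $B$, and its cohomology is finitely generated over $A^\op$. The symmetric statements hold for $Y$. By \eqref{eq two}, $R_B$ has finite injective dimension and finitely generated cohomology on both sides. The homothety $B\to\RHom_B(R_B,R_B)$ is an isomorphism by Lemma \ref{lem lift}.

For the other homothety, let $t^\sharp:R_B\to Y$ be the morphism in $\D(A,B)$ adjoint to $t$. The composite
\begin{equation}\label{eq hom}
B\longrightarrow\RHom_{B^\op}(R_B,R_B)\xrightarrow{\ t^\sharp_*\ }\RHom_{B^\op}(R_B,Y)\cong\RHom_{A^\op}(X,R)
\end{equation}
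sends $c\in B$ to evaluation at $c$. It is thus the biduality morphism of the left $A$-module $B$, which is an isomorphism. Write $l_c$ for left multiplication by $c$ on $R_B$. Then every morphism $R_B\to Y$ in $\D(B^\op)$ equals $t^\sharp l_c$ for a unique $c$.

Since $Y\cong R_B$ in $\D(B^\op)$, the ring $E'=\End_{\D(B^\op)}(R_B)$ is a cyclic right $B$-module under precomposition with the $l_c$. Hence $E'$ is right Noetherian. Also, some $t^\sharp l_c$ is an isomorphism. This $l_c$ has a left inverse in $E'$, so it is invertible, and $t^\sharp$ is an isomorphism. Now \eqref{eq hom} shows that the second homothety is an isomorphism.

\emph{Step 5. Rigidity and the trace.}
Define $\rho_B=\nu_{R_B}:R_B\to\Theta_B(R_B,R_B)$. By Step 2, it is an isomorphism in $\D(B^e)$. Both morphisms adjoint to $t$ are isomorphisms, by Steps 1 and 4. Using \eqref{eq nu}, the naturality of $\mu$ and Proposition \ref{prop unit}(i), we find
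$$\Theta_A(t,t)\circ\res\circ\rho_B=\Theta_A(t,R)\circ\mu_{R_B}=\mu_R\circ t=\rho\circ t.$$
So $t$ is a rigid trace. The last assertion now follows from \cite[Proposition 3.9]{yz1}, which states that the Auslander property passes from $R$ to $R_B$ whenever the rigid trace exists.
\end{proof}

\begin{thm}\label{thm converse}
Let $A$ be a finitary Noetherian algebra with a rigid dualizing complex $R$. Let $A\to B$ be a homomorphism such that $B$ is Noetherian and finitely generated as a left $A$-module. Then $B$ has a rigid dualizing complex if and only if $B$ is finitely generated as a right $A$-module.
\end{thm}

\begin{proof}
One implication is Theorem \ref{thm main}. Suppose that $B$ has a rigid dualizing complex $R_B$, and put $X=\RHom_A(B,R)$. By Lemma \ref{lem inherit}, Proposition \ref{prop unit} applies to both $A$ and $B$. Together with Lemma \ref{lem basic}(ii), it gives
$$X\cong\Theta_B(R_B,X)\cong\Theta_A(R_B,R)\cong R_B\quad\text{in }\D(B,A).$$
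So the cohomology of $R_B$ is finitely generated over $A^\op$. Choose a bounded above resolution $F$ of $R_B$ by finitely generated free left $B$-modules. Then $B\cong\RHom_B(R_B,R_B)\cong\Hom_B(F,R_B)$ in $\D(A^\op)$. Each cohomology module of the last complex has a finite filtration by subquotients of finite direct sums of the $H^i(R_B)$. Hence $B$ is finitely generated over $A^\op$.
\end{proof}

\subsection{Prime factors}
Localization of dualizing complexes to Goldie quotient rings was studied in \cite{yz2,yz4}, where one needs a hypothesis ensuring that left and right localization agree. Theorem \ref{thm main} makes this automatic in our setting.

\begin{thm}\label{thm prime}
Let $B$ be a prime finitary Noetherian algebra with a rigid dualizing complex $R$, and let $Q$ be its Goldie quotient ring.
\begin{enumerate}
\item[(i)] The morphisms $R\ot_BQ\to Q\ot_BR\ot_BQ\leftarrow Q\ot_BR$ are isomorphisms.
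\item[(ii)] $Q\ot_BR\ot_BQ\cong\omega[n]$ for an integer $n$ and an invertible $Q$-bimodule $\omega$.
\item[(iii)] $Q$ is finitary, and $\RHom_{Q^e}(Q,Q^e)\cong\omega^{-1}[-n]$ in $\D(Q^e)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $U=R\ot_BQ$, and let $I$ be a nonzero proper ideal of $B$. By Theorem \ref{thm main},
$$\RHom_B(B/I,U)\cong\RHom_B(B/I,R)\ot_BQ\cong R_{B/I}\ot_BQ=0,$$
because $I$ contains a regular element. We prove by induction on $i$ that the left action of $B$ on $H^i(U)$ extends to $Q$. A left $Q$-module is injective over $B$, and none of its nonzero elements is killed by $I$. So the inductive hypothesis gives $\RHom_B(B/I,\tau_{<i}U)=0$, and hence $\Hom_B(B/I,H^i(U))=0$ for every such $I$.

The right $Q$-module $H^i(U)$ has finite length. Its left torsion submodule is therefore finitely generated over $Q^\op$. By the Ore condition it is killed on the left by a single regular element, and thus by a nonzero ideal. So it is zero. Regular elements of $B$ now act on the left as injective endomorphisms of a right $Q$-module of finite length, hence bijectively. This proves that $U\cong Q\ot_BU$. The other assertion is symmetric.

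(ii) Put $R_Q=Q\ot_BR\ot_BQ$. By (i), its cohomology is finitely generated on both sides, and
$$\RHom_Q(R_Q,R_Q)\cong\RHom_B(R,R\ot_BQ)\cong\RHom_B(R,R)\ot_BQ\cong Q,$$
where the inverse of the composite is the homothety. Since $Q$ is simple Artinian, a complex with no self-extensions of nonzero degree has only one nonzero cohomology module. Call it $\omega$. It is a progenerator as a left module and $\End_Q(\omega)^\op=Q$, so it is invertible.

(iii) The complex $Q\ot_B\BB_B\ot_BQ$ is a free $Q^e$-resolution of $Q$. Thus $\Theta_Q\cong\Theta_B$ on complexes of $Q$-modules, and $Q$ is finitary. As a left $B$-module, $Q$ is a filtered colimit of finitely generated free modules. Since $B$ is finitary, $m:\Theta_B(Q,R)\ot_BQ\to\Theta_B(Q,R\ot_BQ)$ is an isomorphism. Hence, by (i) and Proposition \ref{prop unit},
$$\Theta_Q(Q,Q)\ot_Q\omega[n]\cong\Theta_Q(Q,R_Q)\cong\Theta_B(Q,R\ot_BQ)\cong Q\ot_BQ\cong Q.$$
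These isomorphisms respect both actions of $Q$, and the claim follows.
\end{proof}

The next proof adapts the dimension count of \cite[Proposition 7.2]{lt}.

\begin{cor}\label{cor index}
In Theorem \ref{thm prime}, write $Q\cong M_s(D)$ with $D$ a division algebra. Then $D$ is index-symmetric.
\end{cor}

\begin{proof}
For a division algebra $K$, put $T(K)=H^n\Theta_K(K,K)$. By Theorem \ref{thm prime}(iii) and Morita invariance, $D$ is finitary and $T(D)$ is one-dimensional on each side. By \cite[Proposition 3.3]{lt}, index-symmetry can be tested on the division subrings $K\subseteq D$ which contain $\kk$. Let $\ell$ and $r$ be the left and right dimensions of $D$ over $K$. By symmetry, it suffices to prove that $r\leq\ell$ when $\ell$ is finite.

Let $V=\Hom_K(D,K)$. This is a $D$-$K$-bimodule of right dimension $\ell$. By Lemma \ref{lem basic}(ii), we have $\Theta_K(M,K)\cong\Theta_D(M,V)$ for right $D$-modules $M$. Hence $H^n\Theta_K(-,K)$ commutes with direct sums of copies of $D$. As $K$ is a direct summand of $D_K$, it also commutes with direct sums of copies of $K$. We obtain isomorphisms of right $K$-modules
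$$D\ot_KT(K)\cong H^n\Theta_K(D,K)\cong H^n\Theta_D(D,V)\cong T(D)\ot_DV\cong V.$$
Therefore $r\cdot\dim T(K)_K=\ell$, and so $r\leq\ell$.
\end{proof}

For simple rings, the next conclusion was obtained in \cite{yz2} under additional hypotheses.

\begin{cor}\label{cor simple}
Let $A$ be a finitary Noetherian algebra with a rigid dualizing complex $R_A$, and let $B$ be a simple factor algebra of $A$. Then $R_B$ is a shift of an invertible bimodule, and $B$ has finite injective dimension on both sides. If $R_A$ is Auslander, then $B$ is Auslander-Gorenstein.
\end{cor}

\begin{proof}
By Theorem \ref{thm main}, Theorem \ref{thm prime} applies to $B$. The left torsion submodule of $H^i(R_B)$ is finitely generated on the right, so it has a nonzero left annihilator. As $B$ is simple, it is zero. Similarly $H^i(R_B)$ is torsion-free on the right. Parts (i) and (ii) of Theorem \ref{thm prime} now give $R_B\cong W[n]$ for a bimodule $W$.

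On each side, $W$ is nonzero, finitely generated and torsion-free, so it embeds in a free module. Its trace ideal is then $B$, and so $W$ is a generator on each side. Its endomorphism ring on either side is $B$, acting on the other side. By Morita theory $W$ is invertible. Tensoring with $W^{-1}$ transfers finite injective dimension, and the Auslander property, from $W$ to $B$.
\end{proof}

\section{Examples}

\subsection{Example 1}
Let $H$ be a Noetherian Hopf algebra. The algebra $H^e$ is a free right $H$-module via $(\id\ot S)\Delta$, and $H^e\ot_H\kk\cong H$; see \cite[Section 2]{bz}. Inducing a resolution of $\kk$ by finitely generated free modules shows that $H$ is of type $\FP$.

Suppose that $H$ is AS-Gorenstein of injective dimension $d$. Its antipode is then bijective \cite[Corollary 0.3]{lowy}, and its rigid dualizing complex is ${}^\nu H[d]$, where $\nu$ is the Nakayama automorphism \cite{bz}. So Theorems \ref{T2}, \ref{T3} and \ref{T4} apply to $H$, whether or not it is affine. The classes of Hopf algebras known to be AS-Gorenstein are surveyed in \cite{br}.

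For instance, let $\Gamma$ be a polycyclic-by-finite group. Then $\kk\Gamma$ is AS-Gorenstein and Auslander-Gorenstein \cite[Theorem 6.7]{bz}. Hence every factor algebra of $\kk\Gamma$ has an Auslander rigid dualizing complex, and every simple factor algebra is Auslander-Gorenstein.

A Noetherian twisted Calabi-Yau algebra is of type $\FP$ by definition, and a shift of an invertible bimodule is a rigid dualizing complex over it \cite[Proposition 8.4]{vdb}. So the three theorems apply to these algebras too. In particular, a homomorphism between two Noetherian twisted Calabi-Yau algebras is finite on the left if and only if it is finite on the right.

\subsection{Example 2}
Assume that $\kk$ has characteristic zero. Let $A_1=\kk\langle x,y\rangle/(yx-xy-1)$ be the Weyl algebra, and let $A=\kk+xA_1$ be the idealizer of the maximal right ideal $xA_1$. Then $A$ is a hereditary Noetherian domain \cite{ro} of countable dimension. As a right $A$-module, $A_1\cong xA_1$ is finitely generated. As a left $A$-module it is not, since $A_1/A$ is an infinite-dimensional module over $A/xA_1=\kk$.

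The algebra $A_1$ has the rigid dualizing complex $A_1[2]$ by \cite{ye2}. The right-hand version of Theorem \ref{T3} therefore shows that $A$ has no rigid dualizing complex, although $A$ itself is a dualizing complex over $A$. Thus rigidity cannot be omitted from Theorem \ref{T3}.

\end{document}
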